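# A short proof of the positive mass theorem for asymptotically hyperbolic spin manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chruściel–Herzlich positive mass theorem, including the equality case, for complete $C^2$ metrics with arbitrary other ends. The proof follows Witten's method but removes its two long steps. The spinorial boundary term is never computed: cutting off the metric shows that it equals the mass. The equality case uses neither the classification of manifolds with Killing spinors nor the chart independence of the mass: in dimension $n\ge3$, both directions follow from one first-order identity. Chart independence comes out as a by-product.

## 1. Introduction

### Statement

Write the metric of $\mathbb H^n$, $n\ge2$, in polar coordinates about a point $o$ as $b=d\rho^2+\sinh^2\!\rho\; g_{S^{n-1}}$. Semicolons denote $b$-covariant derivatives. The solutions of $V_{;jk}=Vb_{jk}$ form the space $\mathcal N$ of functions
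$$V=a_0\cosh\rho+(a\cdot x)\sinh\rho ,\qquad x\in S^{n-1},$$
which carries the Lorentz form $a_0^2-|a|^2$. Here $a_0=V(o)$ and $a=\nabla V(o)$. Put $V_0=\cosh\rho$, so that $|V|+|dV|=O(V_0)$.

We call $V$ *null* if $a_0=|a|>0$. The null functions span $\mathcal N$, and they generate the convex cone of nonnegative elements. A linear functional on $\mathcal N$ is *future timelike* exactly when it is positive on every null function.

An *end* of $(M,g)$ is a closed region $E\subset M$ identified, by a chart, with $\{\rho\ge\rho_0\}\subset\mathbb H^n$. For any metric $\gamma$ put $\sigma_\gamma=R_\gamma+n(n-1)$, where $R_\gamma$ is the scalar curvature. On $E$ put
$$h=\gamma-b,\qquad q_\gamma=|h|_b^2+|\nabla^b h|_b^2,\qquad P^{jklm}=\gamma^{jl}\gamma^{km}-\gamma^{jk}\gamma^{lm},$$
$$U_\gamma^j=P^{jklm}\,(V h_{lm;k}-V_{;k}h_{lm}).$$
We assume that, for some $\varepsilon>0$,
$$\int_E V_0\,(q_g+|\sigma_g|)<\infty,\qquad |g-b|_b=O(e^{-\varepsilon\rho}).\tag{A}$$
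The *mass functional* of [CH] is the limit of the outward $g$-flux of $U_g$:
$$H(V)=\lim_{r\to\infty}\int_{\{\rho=r\}}g(U_g,\nu).$$

**Theorem 1.** *Let $(M^n,g)$, $n\ge2$, be a connected complete spin manifold without boundary. Suppose that $g$ is $C^2$, that $R_g\ge-n(n-1)$, and that $M$ has an end satisfying* (A). *Then:*

1. *$H$ exists, and it is future timelike or zero.*
2. *If $H=0$, then $(M,g)$ is isometric to $\mathbb H^n$.*
3. *If $(M,g)$ is isometric to $\mathbb H^n$ and $n\ge3$, then $H=0$ in every chart satisfying* (A).

This is the main theorem of Chruściel and Herzlich [CH, Theorem 4.1]. They assume the integral condition in (A) and stronger pointwise decay: $q_g^{1/2}=o(e^{-n\rho/2})$ if $n\geq3$, and $q_g^{1/2}=O(e^{-(1+\varepsilon)\rho})$ if $n=2$. For $n\ge3$ our proof uses the pointwise condition in (A) only to make $g$ and $b$ uniformly equivalent.

The restriction $n\ge3$ in part 3 is not made in [CH], but it is necessary. The mass of $\mathbb H^2$ is zero in the standard chart and nonzero in other admissible charts [BH, CWu]. Section 6 includes an example.

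### Previous proofs

Witten's method [Wi] was adapted to hyperbolic asymptotics by Min-Oo [MO] and Andersson–Dahl [AD]. Wang [Wg] proved the theorem for conformally compact metrics, and [CH] proved the general case. The spinor proof is the simplest one known. Apart from solving a Dirac equation, it has two substantial steps.

- **The boundary term.** It is identified with the mass by expanding the spin connection and sorting products of up to four Clifford factors [AD, CH]. The later proof of Chai–Wan [CW] quotes this computation.
- **The equality case.** One direction uses Baum's classification of complete manifolds with imaginary Killing spinors [Ba]. The other uses the chart independence of $H$. That rests on the analysis of transition maps by Chruściel–Nagy [CN] and on a further cancellation [CH, Mi].

Other rigidity proofs [HJM, HJZ] cover non-spin manifolds or general initial data, but they are longer and assume decay of second derivatives. Proofs of positivity without spinors [ACG, CD, S, HKLZ, T] use much deeper tools.

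### What is new

We replace both steps.

- The mass integrand and four times Witten's integrand have the same divergence up to quadratic terms, *for every metric*. Applying this to a metric that interpolates between $g$ and $b$ shows that their fluxes agree (Proposition 2).
- If $\operatorname{Ric}=-(n-1)g$, the Killing derivative of every Witten spinor is an $L^2$ solution of a twisted Dirac equation with eigenvalue $i(n-2)/2$. For $n\ge3$ it therefore vanishes. This gives both directions of the equality case (Section 5).

Sections 2–5 are the complete proof for $n\ge3$. Section 6 treats the equality case for $n=2$. Section 7, which is not needed for Theorem 1, proves chart independence for $n\ge3$.

We quote only the textbook formulas (1) below, interior elliptic regularity, and the Killing–Hopf theorem that a complete manifold of curvature $-1$ is covered by $\mathbb H^n$. The usual Jacobi field proof of the last result applies to $C^2$ metrics.

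## 2. Spinors

This section is standard. Let $S$ be the complex spinor bundle and $(e_j)$ a local orthonormal frame. Clifford multiplication, written as juxtaposition, is skew-Hermitian and satisfies $XX=-|X|^2$. The Dirac operator $D=\sum e_j\nabla_j$ and the curvature $\mathcal R$ of $S$ satisfy [F]
$$D^2=\nabla^*\nabla+\tfrac14R_g,\qquad \mathcal R(X,Y)=\tfrac12\sum_{k<l} g(R(X,Y)e_k,e_l)\,e_ke_l,\qquad \sum_j e_j\mathcal R(e_j,X)=\tfrac12\operatorname{Ric}(X).\tag{1}$$
We also write $D$ for the Dirac operator on $S\otimes T^*M$. Put
$$\hat\nabla_X=\nabla_X+\tfrac i2X,\qquad \hat D=\sum_j e_j\hat\nabla_j=D-\tfrac{in}2 .$$
A *Killing spinor* is a $\hat\nabla$-parallel spinor. A nonzero Killing spinor vanishes nowhere.

All these operators have $C^1$ coefficients. Hence weak Killing spinors are $C^2$. Weak $L^2_{\rm loc}$ solutions of $D\xi=\lambda\xi$ lie in $H^2_{\rm loc}$, so second-order identities hold for them almost everywhere.

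**Curvature.** The curvature of $\hat\nabla$ is $\hat{\mathcal R}(X,Y)=\mathcal R(X,Y)-\frac14(XY-YX)$. The operators $e_ke_l$, $k<l$, are linearly independent. So (1) shows that $\hat\nabla$ is flat if and only if $g$ has sectional curvature $-1$. It also gives
$$\sum_j e_j\hat{\mathcal R}(e_j,X)=\tfrac12\big(\operatorname{Ric}(X)+(n-1)X\big).\tag{2}$$

**Killing spinors.** If $\phi$ is Killing and $f=|\phi|^2$, differentiating twice gives
$$df(X)=-\langle iX\phi,\phi\rangle,\qquad \nabla^2f=fg.\tag{3}$$
Let $\mathcal K$ be the space of Killing spinors on $\mathbb H^n$. By flatness, the value of $\phi\in\mathcal K$ at $o$ can be prescribed freely. By (3), $|\phi|^2\in\mathcal N$.

Every null $V$ arises in this way. Indeed, normalize $a_0=|a|=1$. The Hermitian involution $-ia$ anticommutes with the vectors orthogonal to $a$, so it has both eigenvalues $\pm1$. Take for $\phi(o)$ a unit spinor that it fixes. By (3), at $o$ we have $f=1$, $df(a)=1$ and $|df|\le1$. Hence $\nabla f(o)=a$ and $f=V$.

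**Witten's identity.** For a $C^2$ spinor $\psi$, define a vector field $W(\psi)$ by
$$g(W(\psi),X)=\operatorname{Re}\langle\hat\nabla_X\psi+X\hat D\psi,\psi\rangle .$$
Then
$$\operatorname{div}W(\psi)=B(\psi):=|\hat\nabla\psi|^2+\tfrac14\sigma_g|\psi|^2-|\hat D\psi|^2.\tag{4}$$
Without the hats, and with $R_g$ in place of $\sigma_g$, this is the first formula in (1). Passing to (4) adds $(1-n)\operatorname{Re}\langle iD\psi,\psi\rangle$ to each side.

## 3. The boundary term

We may assume that the spin structures of $M$ and $\mathbb H^n$ agree on $E$. For $n\ge3$ this is automatic, since $E$ is simply connected. For $n=2$, give $M$ a spin structure restricted from the oriented surface obtained by adding a point at infinity to $E$. Both structures on $E$ then extend over the disc $E\cup\{\infty\}$, so they agree.

After shrinking $E$ we have $\frac12b\le g\le2b$ there. Let $\gamma$ be *any* $C^2$ metric on $E$ with $\frac12 b\le\gamma\le2b$. The constants below do not depend on $\gamma$.

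Let $A$ be the positive $b$-symmetric endomorphism with $\gamma(A\cdot,A\cdot)=b$. It maps $b$-orthonormal frames to $\gamma$-orthonormal frames. It thus identifies the two spinor bundles isometrically, with multiplication by $X$ corresponding to multiplication by $AX$ [BG]. If a frame is $b$-parallel at a point, Koszul's formula shows that the $\gamma$-connection forms of its image are $O(|\nabla^bh|)$ at that point. Since $A-I=O(|h|)$, we obtain
$$|\hat\nabla^\gamma\psi-\hat\nabla^b\psi|^2\le Cq_\gamma|\psi|^2.\tag{5}$$

**Lemma 1.** *For $V\in\mathcal N$,*
$$\operatorname{div}_\gamma U_\gamma=V\sigma_\gamma+O(V_0q_\gamma).\tag{6}$$
*If $V=|\phi|^2$ with $\phi\in\mathcal K$, then also*
$$4\operatorname{div}_\gamma W_\gamma(\phi)=V\sigma_\gamma+O(V_0q_\gamma).\tag{7}$$

*Proof.* Equation (7) follows from (4) and (5), since $\hat\nabla^b\phi=0$.

Equation (6) is the identity behind the definition of the mass in [CH]. To prove it, write the difference of the two Levi-Civita connections as $T^j_{kl}=\frac12\gamma^{jm}(h_{mk;l}+h_{ml;k}-h_{kl;m})$. Then
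$$\operatorname{Ric}(\gamma)_{kl}=-(n-1)b_{kl}+T^j_{kl;j}-T^j_{jl;k}+O(q_\gamma).$$
Taking the $\gamma$-trace gives
$$\sigma_\gamma=P^{jklm}h_{lm;kj}+(n-1)\operatorname{tr}_\gamma h+O(q_\gamma).$$
On the other hand, since $V_{;kj}=Vb_{jk}$,
$$\operatorname{div}_\gamma U_\gamma=P^{jklm}\big(Vh_{lm;kj}+V_{;j}h_{lm;k}-V_{;k}h_{lm;j}-Vb_{jk}h_{lm}\big)+O(V_0q_\gamma).$$
The two middle terms cancel because $P^{jklm}=P^{kjml}$. Finally, $-P^{jklm}b_{jk}h_{lm}=(n-1)\operatorname{tr}_\gamma h+O(q_\gamma)$. ∎

By (6) and (A), $\operatorname{div}_gU_g$ is integrable on $E$. So $H(V)$ exists.

For $\phi\in\mathcal K$, let $\tilde\phi$ be $\phi$ cut off near $\partial E$ and extended by zero to $M$. By (5) and (A), both $\hat\nabla^g\tilde\phi$ and $|\sigma_g|^{1/2}\tilde\phi$ are in $L^2$.

**Proposition 2.** $\displaystyle H(|\phi|^2)=4\int_M B(\tilde\phi)$.

*Proof.* Put $Z_\gamma=U_\gamma-4W_\gamma(\phi)$, with $V=|\phi|^2$. This vector field depends locally on $\gamma$, and $Z_b=0$. Subtracting (7) from (6) cancels the scalar curvature, so $\operatorname{div}_\gamma Z_\gamma=O(V_0q_\gamma)$.

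Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$. Take
$$\gamma=b+\chi(\rho-r)\,(g-b).$$
Then $\gamma=g$ near $\{\rho=r\}$, $\gamma=b$ near $\{\rho=r+1\}$, and $q_\gamma\le Cq_g$. The divergence theorem for $\gamma$ gives
$$\Big|\int_{\{\rho=r\}}g(Z_g,\nu)\Big|\le C\int_{\{r\le\rho\le r+1\}}V_0\,q_g\longrightarrow0\qquad(r\to\infty).$$
So $H(V)$ is the flux of $4W_g(\tilde\phi)$ at infinity. By (4), this flux is $4\int_M B(\tilde\phi)$. ∎

This argument is in the spirit of Wald's principle that identically closed forms built locally from a field are exact [Wa].

## 4. Positivity

In Sections 4–6, $M$ is complete and $\sigma=\sigma_g\ge0$. We write $\|\cdot\|$ for the $L^2$ norm. The next lemma is the usual self-adjointness argument for Dirac operators on complete manifolds [GL].

**Lemma 3.** *Let $\tau\neq0$ be real. An $L^2$ section $\xi$ of $S$ or of $S\otimes T^*M$ with $D\xi=i\tau\xi$ is zero.*

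*Proof.* Since $D$ is symmetric, every compactly supported $H^1$ section $\eta$ satisfies
$$\|(D-i\tau)\eta\|^2=\|D\eta\|^2+\tau^2\|\eta\|^2.\tag{8}$$
By completeness there are compactly supported Lipschitz functions $0\le\zeta_k\uparrow1$ with $|\nabla\zeta_k|\le1/k$. Taking $\eta=\zeta_k\xi$ gives $|\tau|\,\|\zeta_k\xi\|\le\|\xi\|/k$. Let $k\to\infty$. ∎

**Lemma 4.** *Let $\xi$ be a $C^2$ spinor with $\hat\nabla\xi$ and $\sqrt\sigma\,\xi$ in $L^2$. There is a unique spinor $\psi$ with $\hat D\psi=0$ and $\psi-\xi\in L^2$. It satisfies*
$$\|\hat\nabla\psi\|^2+\tfrac14\|\sqrt\sigma\,\psi\|^2=\int_MB(\xi).$$

*Proof.* Lemma 3 with $\tau=n/2$ gives uniqueness. With $\tau=-n/2$ it shows that $\hat D(C^2_c)$ is dense in $L^2$. Choose $\eta_k\in C_c^2$ with $\hat D\eta_k\to-\hat D\xi$ in $L^2$. For $\eta\in C^2_c$, (8) and (4) give
$$\tfrac{n^2}4\|\eta\|^2\le\|\hat D\eta\|^2=\|\hat\nabla\eta\|^2+\tfrac14\|\sqrt\sigma\,\eta\|^2 .$$
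Hence $\eta_k$, $\hat\nabla\eta_k$ and $\sqrt\sigma\,\eta_k$ all converge in $L^2$. Put $\psi=\xi+\lim\eta_k$. By (4), $\int B(\xi+\eta_k)=\int B(\xi)$ for every $k$. Let $k\to\infty$. ∎

Let $\psi_\phi$ be the spinor obtained from $\xi=\tilde\phi$. The map $\phi\mapsto\psi_\phi$ is linear. It is injective because $|\phi|^2\in\mathcal N$ is not integrable on $E$ unless $\phi=0$. Proposition 2 gives Witten's formula
$$H(|\phi|^2)=\int_M\Big(4|\hat\nabla\psi_\phi|^2+\sigma|\psi_\phi|^2\Big).\tag{9}$$
Thus $H\ge0$ on null functions. So **either $H$ is future timelike, or $H(|\phi|^2)=0$ for some null $|\phi|^2$**. In the second case $\psi_\phi$ is a nonzero Killing spinor.

## 5. The equality case

**Lemma 5.** *If $\hat D\psi=0$, then the section $\alpha=\hat\nabla\psi$ of $S\otimes T^*M$ satisfies*
$$\Big(D\alpha-\frac{i(n-2)}2\,\alpha\Big)(X)=\frac12\big(\operatorname{Ric}(X)+(n-1)X\big)\psi.\tag{10}$$

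*Proof.* Work at a point where the frame is parallel, and put $\alpha_j=\alpha(e_j)$. By the definition of curvature,
$$\nabla_j\alpha_k+\tfrac i2e_j\alpha_k-\nabla_k\alpha_j-\tfrac i2e_k\alpha_j=\hat{\mathcal R}(e_j,e_k)\psi .$$
Multiply by $e_j$ and sum over $j$. Since $\sum e_j\alpha_j=0$ and $e_je_k=-e_ke_j-2\delta_{jk}$, the four terms on the left become
$$(D\alpha)_k,\qquad -\tfrac{in}2\alpha_k,\qquad 0,\qquad i\alpha_k .$$
The right side is given by (2). ∎

Identity (10) is a form of the "½-Ricci formula" [KF], and is familiar in the theory of the Rarita–Schwinger operator [HS]. Its use here is that Lemma 3 applies to its left side.

**Proof of Theorem 1 for $n\ge3$.** If $H$ is not future timelike, there is a nowhere vanishing spinor $\psi$ with $\hat\nabla\psi=0$. Then (10) gives $\operatorname{Ric}=-(n-1)g$. The same equation holds if $M$ is isometric to $\mathbb H^n$. So all three parts of the theorem follow from one claim:

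> If $\operatorname{Ric}=-(n-1)g$, then $H=0$ and $M$ is isometric to $\mathbb H^n$.

For every $\phi\in\mathcal K$, the section $\alpha=\hat\nabla\psi_\phi$ is in $L^2$ by (9), and $D\alpha=\frac{i(n-2)}2\alpha$ by (10). Lemma 3 gives $\alpha=0$. Since $\sigma=0$, (9) shows that $H$ vanishes on all null functions. Hence $H=0$.

The Killing spinors $\psi_\phi$ form a space of dimension $\dim\mathcal K=\operatorname{rank}S$. So $\hat\nabla$ is flat, $g$ has curvature $-1$, and $M=\mathbb H^n/\Gamma$. As $E$ is simply connected, its preimage consists of disjoint copies of $E$, one for each element of $\Gamma$. Each copy is closed and noncompact, with compact boundary. Since $\mathbb H^n$ has only one end, $\Gamma$ is trivial. ∎

## 6. The equality case in dimension two

Let $\delta$ be the $g$-distance from a fixed point. In every dimension, (A) implies
$$|\delta-\rho|\le C\quad\text{on }E.\tag{11}$$
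Indeed, radial curves give $\delta\le\rho+C$, and $|d\rho|_g\le1+Ce^{-\varepsilon\rho}$ gives $\rho\le\delta+C$.

Let $n=2$, and suppose that $H$ is not future timelike. By Section 4, $\psi=\psi_\phi$ is Killing for some null $V=|\phi|^2$. By (10), $g$ has curvature $-1$, so $M=\mathbb H^2/\Gamma$. By (3), $f=|\psi|^2$ lifts to a positive $\Gamma$-invariant element of $\mathcal N$. We must show that $\Gamma$ is trivial and that $H=0$.

**The group $\Gamma$ is trivial.** Suppose not. The lift of $f$ is not timelike, since $\Gamma$ acts freely and would fix its unique minimum point. So the lift is null, and equals $e^t$ in coordinates where the metric is $dt^2+e^{2t}dx^2$. As $\Gamma$ preserves $t$ and the orientation, it is generated by a translation in $x$.

Thus $M$ is a cylinder, and $f$ tends to $0$ or to $\infty$ along the end $E$. But $\sqrt f-\sqrt V\in L^2(E)$, and $E\cap\{1\le V\le2\}$ has infinite area. This is a contradiction.

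**The mass vanishes.** Now $M$ is isometric to $\mathbb H^2$, so $M\setminus E$ is bounded. Take any $\phi'\in\mathcal K$, and put $\psi'=\psi_{\phi'}$ and $\alpha=\hat\nabla\psi'$. By (9) it suffices to prove $\alpha=0$.

The unitary operator $\omega=e_1e_2$ is parallel and anticommutes with vectors. Hence $\nabla_X(\omega\psi)=\frac i2X\omega\psi$. The function $u=\langle\psi',\omega\psi\rangle$ therefore satisfies
$$du(X)=\langle\alpha(X),\omega\psi\rangle,\qquad \Delta u=\big\langle(-\nabla^*\nabla+\tfrac i2D)\psi',\omega\psi\big\rangle=0.$$
The last equality holds because $D\psi'=i\psi'$ and, by (1), $\nabla^*\nabla\psi'=-\frac12\psi'$.

The same formula for $du$, applied in the model, shows that $c=\langle\phi',\omega\phi\rangle$ is constant. On $E$,
$$u-c=\langle\psi'-\phi',\omega\psi\rangle+\langle\phi',\omega(\psi-\phi)\rangle .$$
We have $|\psi|^2+|\phi'|^2\le Ce^\delta$ by (3) and (11). So $\int_M|u-c|^2e^{-\delta}<\infty$. The means of the subharmonic function $|u-c|^2$ over the circles $\{\delta=r\}$ are nondecreasing, and these circles have length $2\pi\sinh r$. Hence $u\equiv c$.

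It follows that $\alpha_1$ and $\alpha_2$ are orthogonal to $\omega\psi$. The equation $\hat D\psi'=0$ says that $\alpha_1=\omega\alpha_2$, so $\alpha_2$ is also orthogonal to $\psi$. Therefore $\alpha=0$ wherever $\psi$ and $\omega\psi$ are independent. Where they are dependent, $\psi$ and $X\psi$ lie in opposite eigenspaces of $\omega$, so $df=0$ by (3). The strictly convex function $f$ has at most one critical point. So $\alpha=0$, and the proof of Theorem 1 is complete. ∎

**Example: part 3 fails for $n=2$.** Take a smooth convex domain in $\mathbb H^2$ of area $F$, whose boundary has length $L$, arclength $\ell$ and curvature $\kappa>0$. Outside the domain the metric is $ds^2+(\cosh s+\kappa\sinh s)^2d\ell^2$. Put
$$c=\tfrac1{2\pi}\int(1+\kappa)\,d\ell,\qquad c\,d\theta=(1+\kappa)\,d\ell,\qquad \rho=s+\log c,\qquad m=c^2\,\frac{\kappa-1}{\kappa+1}.$$
Then $g=d\rho^2+\frac14(e^\rho-m(\theta)e^{-\rho})^2d\theta^2$. So $g-b=w\sinh^2\!\rho\,d\theta^2$ with $w=2(1-m)e^{-2\rho}+O(e^{-4\rho})$. This chart satisfies (A) and the hypotheses of [CH]. Here $U^\rho=-V_0\partial_\rho w+O(e^{-3\rho})$, and $\int\kappa\,d\ell=2\pi+F$ by Gauss–Bonnet. Hence
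$$H(V_0)=\int_0^{2\pi}(1-m)\,d\theta=\frac{L^2-4\pi F-F^2}{2\pi}.$$
By the hyperbolic isoperimetric inequality, this is positive unless the domain is a round disc.

## 7. A by-product: chart independence

The same lemmas prove [CH, Theorem 2.3] for spherical infinity and $n\ge3$, with no analysis of transition maps. Here $M$ need not be complete or spin, and $\sigma_g$ may change sign.

**Theorem 2.** *Let $n\ge3$, and let two charts for the same end satisfy* (A). *Then $H_2=H_1\circ\Lambda$ for a Lorentz isometry $\Lambda:\mathcal N_2\to\mathcal N_1$ that preserves the time orientation.*

*Proof.* Subscripts $1$ and $2$ refer to the charts, and $V_0=\cosh\rho_2$. We may assume $E_2\subset E_1$. Section 3 used only the end, so it applies to both charts. By (11), $\rho_1-\rho_2$ is bounded.

*Matching spinors.* Let $\phi_2\in\mathcal K_2$, and regard the $g$-spinor $\tilde\phi_2$ as a spinor on the first model. We have $\hat\nabla^g\tilde\phi_2\in L^2$ and $|\tilde\phi_2|^2\le Ce^{\rho_1}$. So (5) and (A) give $\hat\nabla^{b_1}\tilde\phi_2\in L^2$. Lemma 4, applied on $(\mathbb H^n,b_1)$, gives a spinor $\phi_1$ with $\phi_1-\tilde\phi_2\in L^2$. By Lemmas 5 and 3, $\phi_1\in\mathcal K_1$.

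Put $\eta=\tilde\phi_1-\tilde\phi_2$. Then $\eta$, $\hat\nabla^g\eta$ and $|\sigma_g|^{1/2}\eta$ are in $L^2$. By (4), the integral $\int B(\tilde\phi_2+\chi(\rho_1-r)\eta)$ equals $\int B(\tilde\phi_2)$. As $r\to\infty$ it tends to $\int B(\tilde\phi_1)$. Proposition 2 now gives
$$H_2(|\phi_2|^2)=H_1(|\phi_1|^2).$$

*The map $\Lambda$.* For $V\in\mathcal N_2$ there is at most one $\Lambda V\in\mathcal N_1$ with $V_0^{-1/2}(V-\Lambda V)\in L^2$, since no nonzero $V'\in\mathcal N_1$ has $V_0^{-1/2}V'\in L^2$. For $V=|\phi_2|^2$ we can take $\Lambda V=|\phi_1|^2$. Such functions include all null ones. Hence $\Lambda$ is defined and linear on $\mathcal N_2$, preserves nonnegativity, and satisfies $H_2=H_1\circ\Lambda$.

Exchanging the charts gives an inverse with the same properties. So $\Lambda$ maps one future cone onto the other. It is therefore $c$ times a Lorentz isometry that preserves the time orientation, for some $c>0$.

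*The factor $c$.* We have $\Lambda V_0=c\cosh\operatorname{dist}_{b_1}(o',\cdot)$ for some point $o'$. As $t\to\infty$, the $g$-volumes of $\{V_0\le t\}$ and $\{\Lambda V_0\le t\}$ in the end are thus asymptotic to $C_nt^{n-1}$ and $C_n(t/c)^{n-1}$. But $\sqrt{V_0}-\sqrt{\Lambda V_0}\in L^2$, so $|\sqrt{V_0}-\sqrt{\Lambda V_0}|\le1$ outside a set of finite volume. Hence $c=1$. ∎
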